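\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}{\partial}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\title{Lovelock brane dynamics for arbitrary causal type\\
and the validity of the thin-layer limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive in closed form the action and junction conditions of a thin shell in
Lovelock gravity of any order $m$. No symmetry is assumed, and the shell may be
timelike, spacelike, lightlike or of changing type. For a layer of thickness
$\eps$ with structure on a tangential scale $\ell\ge\eps$, these conditions hold
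with error $O(\eps+\eps^m/\ell^{2m-2})$. The dependence on $\ell$ is sharp:
finely corrugated layers violate them even as $\eps\to0$. In five-dimensional
Einstein-Gauss-Bonnet theory the null energy condition excludes this failure.
The same method extends the Geroch-Traschen class of metrics to Lovelock
gravity, with the optimal order of differentiability $2m/(m+1)$.
\end{abstract}

\section{Introduction}

Domain walls, vacuum bubbles, bursts of radiation and brane-worlds are commonly
modelled as sources of zero thickness. In general relativity this idealization
is well understood. The junction conditions are known for every causal type
\cite{GR}. Geroch and Traschen \cite{GT} showed that the Einstein tensor depends
continuously, as a distribution, on a metric with square-integrable first
derivatives, so the internal structure of a thin layer is irrelevant.

Lovelock gravity \cite{Lov}, whose quadratic member is Einstein-Gauss-Bonnet
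(EGB) theory, is nonlinear in the curvature. Its non-lightlike junction
conditions follow from the boundary action of Myers \cite{My,Dav,GW1}.
Barrab\`es and Israel \cite{BI} gave a Lagrangian treatment which covers all
causal types in general relativity. For lightlike EGB shells they found the form
of the action but left the junction conditions open. An expression for these had
been proposed by Barrab\`es and Hogan \cite{BH}, using the rule
$\Theta\delta=\frac12\delta$, which disagrees with \cite{Dav} in the timelike
case. Lightlike Lovelock boundary terms were later found by Chakraborty and
Parattu \cite{CP}. Racsk\'o \cite{Rac} showed that distributional and
variational junction conditions can be defined, and agree, in a general
Lagrangian theory; see also Senovilla \cite{Sen}. Explicit work on lightlike
Lovelock shells has concentrated on spherical symmetry \cite{Gra,DKS}, a case
recently settled by Bueno, Cano, Hennigar, Murcia and Vicente-Cano \cite{Bue}.

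Whether a smooth thin layer obeys the junction conditions is a further question.
After early doubts \cite{DD}, it was answered affirmatively for symmetric
layers, and for layers in which only the transverse second derivatives become
large \cite{DG}. Gravanis and Willison \cite{GW2} asked in general when the
action and the field equations have limits independent of the smoothing, and
gave a homotopy criterion for the action.

We obtain four results. Section 3 gives the shell action and junction conditions
in closed form, for all orders and causal types and without symmetry. Section 4
bounds their error for a thick layer and shows that the bound is attained.
Independence of internal structure therefore fails beyond a definite threshold
in every Lovelock theory of order $m\ge2$. Section 5 shows that the null energy
condition restores it in five dimensions. Section 6 gives the Lovelock analogue
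of the Geroch-Traschen theorem. We know of no earlier version of the last three
results. They rest on one identity, which we first illustrate in a toy model.

\section{Toy Model}

Consider a scalar $q(z,y)$ with action
\be
S[q]=\int A(q)\,\Delta(q)\,dz\,dy,\qquad \Delta(q)=q_{zz}q_{yy}-q_{zy}^2 ,
\ee
where $A$ is smooth. Here $q$ stands for the metric, $z$ runs across a layer and
$y$ along it. The Euler-Lagrange expression is of second order:
\be
E(q)=3A'\Delta+A''\,(q_y^2q_{zz}-2q_zq_yq_{zy}+q_z^2q_{yy}).
\ee
It is linear in $q_{zz}$. A jump $\gamma$ of $q_z$ at $z=0$ thus gives a surface
source $\gamma\,(3A'q_{yy}+A''q_y^2)$, and this is the junction condition.

Let $\delta_u$ denote the derivative in the direction $u$, and let $\phi$ be a
test function. Symmetry of the second variation of $S$ gives the Helmholtz
reciprocity relation $\int\phi\,\delta_uE=\int u\,\delta_\phi E$. Hence
\be
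\int\phi\,\{E(q+u)-E(q)\}=\int_0^1dt\int u\;\delta_\phi E(q+tu).\label{toy}
\ee
The right-hand side contains the small factor $u$ undifferentiated. Moreover
$\delta_\phi E$ equals $3A''\phi\,\Delta$, plus terms at most linear in second
derivatives of $q$.

Take $q=0$ and $u=\eps F(Z,Y)$, with $Z=z/\eps$, $Y=y/\ell$, $\eps\le\ell\to0$
and
\be
F=b(Z)\,(1+\cos Y).\label{F}
\ee
Here $b\ge0$ is a nonzero smooth function supported in $|Z|<1$. With a bar for
the average over $Y$, integration by parts gives
\be
I\equiv\int\overline{F\,(F_{ZZ}F_{YY}-F_{ZY}^2)}\;dZ=\frac32\int b\,b'^2\,dZ>0 ,
\label{I}
\ee
and (\ref{toy}) becomes
\be
\int\phi\,E(u)=\frac{\eps^2}{\ell^2}\Big\{A''(0)\,I\int\phi(0,y)\,dy+o(1)\Big\}
+O(\eps).
\ee
The limiting field is zero, so the junction condition predicts no source. This
is correct for $\ell\gg\eps$. For $\ell=\eps$ and $A''(0)\ne0$ a finite source
survives.

\section{Brane Dynamics: Lovelock Action}

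Spacetime has dimension $D=n+1$. We use the algebra of double forms described in
the Appendix. Symmetric tensors and the curvature $\R$ are commuting elements of
this algebra, $g^{[r]}=g^r/r!$, and $\br{\ }$ extracts the coefficient of top
degree. With $W=(-\det g)^{-1/2}$, the Lovelock action of order $m\ge1$ is
\be
S_{bulk}=\frac1{2\kappa}\sum_{k=0}^m c_k\int\sqrt{-g}\,L_k
=-\frac1{2\kappa}\sum_{k=0}^m c_k\int W\br{g^{[n+1-2k]}\,\R^k},\label{bulk}
\ee
where $2m\le n$ and $c_m\ne0$. EGB theory has $m=2$, $c_1=1$, $c_2=\alpha$. The
field equations assign to each smooth metric a stress-energy tensor
$T^{\mu\nu}$. We smear it with a smooth symmetric tensor $\phi$ of compact
support:
\be
\T(g;\phi)\equiv\int\sqrt{-g}\,T^{\mu\nu}\phi_{\mu\nu}
=\frac1{2\kappa}\sum_k c_k\int W\br{\phi\,g^{[n-2k]}\,\R^k}
=-2\,\delta_\phi S_{bulk}.\label{T}
\ee
All arguments are local. We work in a bounded chart, so small that the metrics
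considered take values in a small compact convex set of Lorentzian matrices.
Integrals and norms refer to these co-ordinates.

Let $\Sigma$ be the hypersurface $x^0\equiv z=0$, with intrinsic co-ordinates
$\xi^a$. A \emph{shell metric} is continuous, and smooth up to $\Sigma$ from
each side. It can be written
\be
g=g^-+z_+\gamma,\qquad z_+=\max(z,0),
\ee
with $g^-$ and $\gamma$ smooth. On $\Sigma$, $\gamma$ is the jump $[\pr_zg]$.
Nothing is assumed about $g^{zz}$, so the induced metric $h$ may be degenerate
anywhere.

We begin with one particular smoothing,
\be
\hat g_\eps=g^-+\rho_\eps(z)\,\gamma,\qquad \rho_\eps(z)=\eps\,\rho(z/\eps),
\label{ref}
\ee
where $\rho(Z)$ is smooth, convex and equal to $Z_+$ for $|Z|\ge1$. Put
$t=\rho_\eps'(z)$ and $e_z=dz\,d\tilde z$. By (\ref{Riem}), the curvature in the
layer $|z|<\eps$ is $-\rho_\eps''\,e_z\gamma+\mathsf B$, with $\mathsf B$
bounded. Since $e_z^2=0$,
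\be
\R^k=\mathsf B^k-k\,\rho_\eps''\,e_z\,\gamma\,\mathsf B^{k-1}.\label{power}
\ee
The factor $e_z$ removes all non-tangential components. Up to $O(\eps)$, the
tangential components of $\Hs\hat g_\eps$ are those of $\Hs h$, and
$\Gamma_{\lambda,ab}=\Gamma^-_{\lambda,ab}-\frac12t\,\delta^z_\lambda\gamma_{ab}$.
To this accuracy the tangential part of $\mathsf B$ is a quadratic polynomial in
$t$ with leading coefficient $-\frac14g^{zz}\gamma^2$. At $t=0$ and $t=1$ it
equals the pull-backs $\R_-$ and $\R_+$ of the two bulk curvatures. It is
therefore
\be
\R_{(t)}=(1-t)\,\R_-+t\,\R_++\tfrac14\,t(1-t)\,g^{zz}\gamma^2 .\label{Rt}
\ee
Now integrate (\ref{power}) across the layer, using $\rho_\eps''\,dz=dt$, and
define
\be
\mathsf P_k=k\,\gamma\int_0^1\R_{(t)}^{\,k-1}\,dt .\label{P}
\ee
The action of $\hat g_\eps$ is, up to $O(\eps)$, the sum $S_{thin}$ of the two
bulk actions and
\be
S_{shell}=\frac1{2\kappa}\sum_{k=1}^m c_k\int_\Sigma
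W\br{h^{[n+1-2k]}\,\mathsf P_k}_\Sigma d^n\xi .\label{Sshell}
\ee
In the same way $\T(\hat g_\eps;\phi)=\T_{thin}(g;\phi)+O(\eps\|\phi\|_{C^1})$,
where
\be
\T_{thin}(g;\phi)=\int_{z\ne0}\sqrt{-g}\,T^{\mu\nu}\phi_{\mu\nu}
+\int_\Sigma\Sd^{ab}\phi_{ab}\,d^n\xi ,
\ee
\be
\kappa\,\Sd^{ab}\phi_{ab}=-\frac W2\sum_{k=1}^m c_k
\br{\phi\,h^{[n-2k]}\,\mathsf P_k}_\Sigma .\label{junction}
\ee

To vary $S_{thin}$, let $\phi$ be a small compactly supported variation, which
may itself have a kink on $\Sigma$. Smooth it as in (\ref{ref}). By (\ref{T}),
\be
S_{bulk}[\hat g_\eps+\hat\phi_\eps]-S_{bulk}[\hat g_\eps]
=-\frac12\int_0^1\T(\hat g_\eps+s\hat\phi_\eps;\hat\phi_\eps)\,ds .
\ee
Since $\hat\phi_\eps$ is bounded in $C^1$ and tends uniformly to $\phi$, we may
let $\eps\to0$. This gives $\delta_\phi S_{thin}=-\frac12\T_{thin}(g;\phi)$,
with no term in $\delta\gamma$. The matter action of the shell has variation
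$\frac12\int_\Sigma\Sd^{\mu\nu}\delta g_{\mu\nu}$, which defines its
stress-energy density. We conclude:

\medskip\noindent
\textbf{(I)} \emph{For a shell of any causal type, constant or not, the
gravitational shell action is (\ref{Sshell}). The total action is stationary if
and only if the bulk equations hold, $\Sd^{z\mu}=0$, and $\Sd^{ab}$ obeys the
junction conditions (\ref{junction}).}
\medskip

The inverse of $h$ appears nowhere. The variations are allowed to change the
causal type of $\Sigma$, so no component of $\Sd^{ab}$ is lost in the lightlike
case.

For non-lightlike $\Sigma$ take Gaussian co-ordinates, with $g^{zz}=\pm1$. Then
$\gamma=2[K]$ and $\R_{(t)}={}^{(n)}\R\mp(K_-+t[K])^2$, so that
\be
\mathsf P_k=2k\Big[\int_0^1K\,\big({}^{(n)}\R\mp s^2K^2\big)^{k-1}ds\Big].
\ee
This reproduces the known actions and momenta \cite{My,Dav,GW1,BI}. The
interpolation between the two connections in (\ref{P}) is the metric counterpart
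of the one used in \cite{GW1}.

For EGB theory, $\mathsf P_2=2\gamma\,(\bar\R+\frac1{24}g^{zz}\gamma^2)$, where
the bar now denotes the mean of the two sides. With $z_\mu=\pr_\mu z$,
(\ref{dict}) turns (\ref{junction}) into
\be
\frac{2\kappa\,\Sd^\mu{}_\nu}{\sqrt{-g}}
=z_\lambda z^{\lambda'}\gamma_\rho^{\rho'}
\Big\{\delta^{\mu\lambda\rho}_{\nu\lambda'\rho'}
+\alpha\,\delta^{\mu\lambda\rho\sigma\tau}_{\nu\lambda'\rho'\sigma'\tau'}
\Big(\bar R_{\sigma\tau}{}^{\sigma'\tau'}
+\frac{g^{zz}}{12}\gamma_\sigma^{\sigma'}\gamma_\tau^{\tau'}\Big)\Big\}.
\ee
The rule $\Theta\delta=\frac12\delta$ of \cite{BH} misses the last term, and is
thus justified for lightlike EGB shells. At general order, $g^{zz}=0$ gives
\be
\mathsf P_k=\gamma\,\big(\R_+^{k-1}+\R_+^{k-2}\R_-+\dots+\R_-^{k-1}\big).
\label{null}
\ee

On a lightlike $\Sigma$ choose $\xi^a=(\lambda,\theta^A)$ with
$\pr_\lambda=\nabla z$. Then $-\det g=\det h_{AB}$, and the surface stress-energy
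is $S^{ab}=W\Sd^{ab}$. As a check, join two metrics
$-f_\pm(r)dz^2+2\,dz\,dr+r^2d\Omega^2$, with $f=1-r^2\psi$ and $\lambda=r$. The
pull-backs are $\gamma=-r[\psi]\,h$ and $\R_\pm=\psi_\pm h^2$. Only the energy
density survives:
\be
\kappa\,S^{\lambda\lambda}=\frac r2\sum_{k=1}^m c_k\frac{(n-1)!}{(n-2k)!}\,
[\psi^k].
\ee
In vacuum the sum is proportional to $r^{-n}$. The shell mass is then constant,
in agreement with \cite{Bue}.

Without symmetry, (\ref{null}) shows how the shell couples to an impulsive wave.
Let $\gamma_{\lambda a}=0$ and $\gamma^A_A=0$, which in general relativity is a
pure wave with $S^{ab}=0$. In five-dimensional EGB theory, use an orthonormal
frame in which the tidal matrix $\bar R_{\lambda A\lambda B}$ is
$\mathrm{diag}(E_1,E_2,E_3)$. The transverse stresses are
\be
\kappa S_{11}=-2\alpha\,(E_2\gamma_{33}+E_3\gamma_{22}),\qquad
\kappa S_{12}=2\alpha\,E_3\gamma_{12},
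\ee
and their permutations. This linear map is invertible when $E_1E_2E_3\ne0$. Such
a wave must then be accompanied by surface stresses, which determine it.

\section{Thin-Layer Limit}

We now compare different smoothings. By (\ref{T}), $\delta_u\T(g;\phi)$ is a
second variation of the action, so it equals $\delta_\phi\T(g;u)$. Only the
values of $u$ near the support of $\phi$ enter, so $u$ need not have compact
support. For smooth metrics $g_t=g_0+tu$ this gives
\begin{multline}
\T(g_1;\phi)-\T(g_0;\phi)\\
=\frac1{2\kappa}\sum_kc_k\int_0^1dt\int
W\br{u\,\big(N_k\,\R^k+k\,g^{[n-2k]}\,\R^{k-1}\delta_\phi\R\big)}\Big|_{g=g_t},
\label{recip}
\end{multline}
where
\be
N_k=\phi\,g^{[n-2k-1]}-\tfrac12\,(g^{\mu\nu}\phi_{\mu\nu})\,g^{[n-2k]},
\qquad g^{[-1]}=0 .
\ee
By (\ref{Riem}), $|\delta_\phi\R|\le C\|\phi\|_{C^2}(1+|\pr g|^2)$. Expanding
the powers of $\R$, we get
\be
\Big|\frac{d}{dt}\T(g_t;\phi)\Big|\le C\|\phi\|_{C^2}\int_{{\rm supp}\,\phi}
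|u|\sum_{i=0}^m(1+|\pr g_t|^2)^{m-i}\,\big|(\Hs g_t)^i\big| .\label{master}
\ee

The same bound holds for the action density smeared with a scalar test function
$\chi$. Indeed its $k$th term is a constant multiple of the $k$th term of
$\T(g;\chi g)$. The latter has $t$-derivative
$\T(g_t;\chi u)+\delta_{\chi g_t}\T(g_t;u)$, and
$\delta_{\chi g}\R-\chi\R$ is bounded by $C\|\chi\|_{C^2}(1+|\pr g|^2)$.

Let $g$ be a shell metric. Let $g_\eps$ be smooth metrics which satisfy, for
some $M=M(\eps)\ge1$ and a fixed $C$,
\be
\begin{gathered}
|g_\eps-g|\le C\eps,\qquad|\pr g_\eps|\le C,\qquad\int|\pr^2g_\eps|\le C,\\
|\pr_a\pr_bg_\eps|\le CM,\qquad\int|\pr_z\pr_ag_\eps|^2\le CM .
\end{gathered}\label{hyp}
\ee
The metrics (\ref{ref}) satisfy these conditions with $M=1$. The conditions are
convex, so they hold along the segment $g_t$ from $\hat g_\eps$ to $g_\eps$.

Split $\Hs g_t$ into four parts, according as the derivatives are $\pr_z\pr_z$,
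$\pr_z\pr_a$, $\pr_a\pr_z$ or $\pr_a\pr_b$. The first three carry the factors
$dz\,d\tilde z$, $dz$ and $d\tilde z$ respectively. A nonzero monomial in
$(\Hs g_t)^i$ therefore contains either at most one factor from these three
parts, or exactly the two mixed ones. In both cases (\ref{hyp}) gives
\be
\int\big|(\Hs g_t)^i\big|\le CM^{i-1}\qquad(i\ge1).\label{minors}
\ee
Inserting this and $|u|\le C\eps$ in (\ref{master}), we obtain:

\medskip\noindent
\textbf{(II)} \emph{For every family (\ref{hyp}), whatever the causal type of
$\Sigma$,}
\be
|\T(g_\eps;\phi)-\T_{thin}(g;\phi)|\le C\,\eps\,M^{m-1}\|\phi\|_{C^2},
\label{rate}
\ee
\emph{and the smeared action converges with the same error.}
\medskip

A layer with tangential structure on a scale $\ell\ge\eps$ is described by
$g_\eps=\hat g_\eps+\eps\,U(z/\eps,\xi/\ell)$, where $U$ is bounded in $C^2$ and
vanishes for $|z|\ge\eps$. It satisfies (\ref{hyp}) with $M=1+\eps/\ell^2$. The
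error is then $O(\eps+\eps^m/\ell^{2m-2})$, and for $m\ge2$ the junction
conditions hold provided
\be
\ell\gg\eps^{\,m/(2m-2)} .\label{threshold}
\ee
This reads $\ell\gg\eps$ in EGB theory and $\ell\gg\eps^{3/4}$ in the cubic
theory.

\emph{For $m\ge2$, neither (\ref{rate}) nor (\ref{threshold}) can be improved.}
To see this, take $g=\eta$ with constant components, so that there is no shell.
Put $u=\eps U$ and let $\eps\to0$ with $\eps/\ell^2\to\infty$. By
(\ref{minors}), the terms of (\ref{recip}) with fewer than $m$ factors $\Hs u$
are $O(\eps M^{m-2})$. Replacing $g_t$ by $\eta$ in the coefficient of the
remaining term costs $O(\eps^2M^{m-1})$. Thus
\be
\T(\eta+u;\phi)-\T(\eta;\phi)=\frac{(-1)^mc_m}{2\kappa\,(m+1)}
\int W\br{N_m\,u\,(\Hs u)^m}+o(\eps M^{m-1}).\label{leading}
\ee

Select $2m+1$ of the co-ordinates and call them $z$, $y_2,\dots,y_m$,
$w_0,\dots,w_m$. Let $\eta$ be $dz^2-dw_1^2$, $-dz^2+dw_1^2$ or $2\,dz\,dw_1$,
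plus the unit Euclidean metric in all other co-ordinates. These choices make
$\Sigma$ timelike, spacelike or lightlike. With $Y_i=y_i/\ell$ and $b(Z)$ as in
(\ref{F}), set
\be
U=\sum_{i=0}^mf_i\,dw_i\,d\tilde w_i,\quad
f_0=b\prod_{i=2}^m\cos Y_i,\quad f_1=b,\quad f_i=b\cos Y_i\ \ (i\ge2).
\label{U}
\ee
Then $u(\Hs u)^m=\eps^{m-1}\ell^{2-2m}\,Q(Z,Y)\,e$, where $e$ is the product of
$dx\,d\tilde x$ over the selected co-ordinates. The function $Q$ is the sum,
over all permutations of $f_0,\dots,f_m$, of the top coefficient of
$f_0\,\Hs f_1\cdots\Hs f_m$ in the $m$ variables $(Z,Y_i)$. By (\ref{parts}),
all $(m+1)!$ terms have the same integral over $Z$ and a period of the $Y_i$.
Since $\Hs f_1=b''dZ\,d\tilde Z$, the unpermuted term is
$(-1)^{m-1}b^mb''\prod\cos^2Y_i$. Its $Y$-average has integral
$(-1)^m\,m\,2^{1-m}\int b^{m-1}b'^2dZ$.

Finally $W\br{N_me}=(\Pi^{\mu\nu}-\frac12\eta^{\mu\nu})\phi_{\mu\nu}$, where
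$\Pi$ projects onto the unselected directions. Hence (\ref{leading}) equals
\be
\frac{\eps^m}{\ell^{2m-2}}\Big\{\frac{c_m\,m\,m!}{2^m\kappa}
\int b^{m-1}b'^2dZ\int_\Sigma\big(\Pi^{\mu\nu}-\tfrac12\eta^{\mu\nu}\big)
\phi_{\mu\nu}\,d^n\xi+o(1)\Big\}.\label{anomaly}
\ee
The coefficient is nonzero, so the order of (\ref{rate}) is attained. At
$\ell=\eps^{m/(2m-2)}$ a finite surface stress-energy remains, although the
metrics tend uniformly to flat space with bounded connection and bounded
$\int|\pr^2g_\eps|$.

\section{Gauss-Bonnet Branes in Five Dimensions}

The last example places no restriction on the matter in the layer. In the
brane-world case, $D=5$ and $m=2$, a physical restriction can replace all the
tangential conditions in (\ref{hyp}).

\medskip\noindent
\textbf{(III)} \emph{In five-dimensional EGB theory, let smooth metrics $g_j$
converge uniformly to a metric $g$, with}
\be
|\pr g_j|\le C,\qquad\int|\pr^2g_j|\le C .\label{BV}
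\ee
\emph{Suppose that their stress-energy tensors $T_j$ obey the null energy
condition, or else that $\int|T_j|\le C$. Then $\T(g_j;\phi)$ converges to a
limit which depends only on $g$ and $\phi$. If $g$ is a shell metric, of any
causal type, the limit is $\T_{thin}(g;\phi)$.}
\medskip

The limit $g$ may also contain intersecting or colliding branes. The null energy
condition covers walls made of minimally coupled scalar fields with canonical
kinetic term and any potential. Some condition on the matter is necessary, since
(\ref{U}) with $\ell=\eps$ satisfies (\ref{BV}). The use of an energy condition
to control small-scale structure follows Green and Wald \cite{GrW}.

To prove (III), we first bound the part of $T_j$ quadratic in $\pr^2g_j$. For
$D=5$ and bounded $\pr g$, (\ref{T}) reads
\be
\kappa\sqrt{-g}\,T^{\mu\nu}\phi_{\mu\nu}=\tfrac12\alpha\,W\br{\phi\,(\Hs g)^2}
+O\big(|\phi|\,(1+|\pr^2g|)\big).\label{five}
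\ee
By (\ref{parts}) and (\ref{veryweak}), the first term has the same integral as
$\frac12\alpha\langle\Hs(W\phi)\,dg\,\tilde dg\rangle$. So (\ref{BV}) alone gives
\be
|\T(g_j;\phi)|\le C\Big(\|\phi\|_{C^1}+\int|\pr^2\phi|\Big).\label{apriori}
\ee

Assume the null energy condition, and write
$T^\mu{}_\nu=f\,\delta^\mu_\nu+\tau^\mu{}_\nu$ with $\tau$ trace-free, omitting
the index $j$. Choose finitely many null covectors $l$, with constant components
in an orthonormal frame, whose squares span the trace-free symmetric tensors.
Take the frame to be a smooth function of the matrix $g_j$. For a cut-off
$\chi\ge0$, (\ref{BV}) and (\ref{apriori}) then bound $\T(g_j;\chi\,l\otimes l)$.
The integrands are non-negative, so $\int|\tau|\le C$ on compact subsets.

The trace is controlled by the conservation law $\nabla_\mu T^\mu{}_\nu=0$.
Contracting it with $WX^\nu$, for $X$ of compact support, and integrating gives
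\be
\Big|\int f\,\pr_\mu X^\mu\Big|
=\Big|\int\sqrt{-g}\,\tau^\mu{}_\nu\nabla_\mu(WX^\nu)\Big|\le C\|X\|_{C^1}.
\ee
Let $\psi$ be a smooth function supported in a fixed compact set. Let $\Psi$ be
its Euclidean Newtonian potential, so that $\sum_\mu\pr_\mu^2\Psi=\psi$. Put
$X^\mu=\chi\,\pr_\mu\Psi$, with $\chi=1$ near that set. Then
$\pr_\mu X^\mu=\psi+\psi_1$, where $\psi_1=\sum_\mu\pr_\mu\chi\,\pr_\mu\Psi$. The
Schauder estimate \cite[Lemma 4.4]{GiT} bounds $\|X\|_{C^1}$ by a multiple of the
H\"older norm $\|\psi\|_{C^{1/2}}$. Also
$\|\psi_1\|_{C^2}\le C\|\psi\|_\infty$, because $\pr\chi$ vanishes near the
support of $\psi$. So $\int f\psi_1=\frac15\T(g_j;W\psi_1g_j)$ is
$O(\|\psi\|_\infty)$ by (\ref{apriori}), and
$|\int f\psi|\le C\|\psi\|_{C^{1/2}}$.

Combining the bounds on $f$ and $\tau$ with (\ref{five}), we find for symmetric
tensors $\psi$ supported in a fixed compact set
\be
\Big|\int\br{\psi\,(\Hs g_j)^2}\Big|\le C\|\psi\|_{C^{1/2}} .\label{half}
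\ee
If instead $\int|T_j|\le C$, this follows directly from (\ref{five}).

Next we compare $g_j$ with a mollification of $g$. Let $\zeta\ge0$ be smooth,
even, of unit integral and supported in the unit ball. Put
$\zeta_r(x)=r^{-D}\zeta(x/r)$ and $g^{(r)}=\zeta_r*g$. By (\ref{BV}), $g$ is
Lipschitz and $\pr^2g$ is a finite measure. Hence, with $v=g-g^{(r)}$,
\be
|v|\le Cr,\qquad|\pr v|\le C,\qquad|\pr^2g^{(r)}|\le C/r,\qquad
\int|\pr^2g^{(r)}|\le C .\label{moll}
\ee
Apply (\ref{recip}) with $g_0=g^{(r)}$ and $u=g_j-g^{(r)}$. In five dimensions
$N_2$ is a scalar, and this is where the dimension matters. We get
\be
\T(g_j;\phi)-\T(g^{(r)};\phi)=\int_0^1dt\int\Phi\br{u\,(\Hs g_t)^2}
+O(\|u\|_\infty),
\ee
where $\Phi=-\frac{\alpha}{4\kappa}W(g_t)\,g_t^{\mu\nu}\phi_{\mu\nu}$ is
uniformly Lipschitz. Now
\be
(\Hs g_t)^2=t^2(\Hs g_j)^2+(1-t^2)(\Hs g^{(r)})^2+2t(1-t)\,\Hs u\,\Hs g^{(r)} .
\ee
By (\ref{half}), the first term contributes at most
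$C\|\Phi u\|_{C^{1/2}}\le C\|u\|_\infty^{1/2}$. In the third, one integration by
parts replaces $u\,\Hs u$ by $du\,\tilde du$ with error $O(\|u\|_\infty)$, since
$d\Hs g^{(r)}=0$.

Let $j\to\infty$ at fixed $r$. Then $u\to v$ uniformly. Also $\pr u\to\pr v$ in
$L^2$, by (\ref{BV}) and the compact embedding of $BV$ in $L^1$. Therefore
\be
\limsup_j|\T(g_j;\phi)-\T(g^{(r)};\phi)|\le Cr^{1/2}
+\Big|\int\br{\Omega_r\,\Hs g^{(r)}}\Big|,\label{limsup}
\ee
\be
\Omega_r=\int_0^1\Phi\,\big\{(1-t^2)\,v\,\Hs g^{(r)}
+2t(1-t)\,dv\,\tilde dv\big\}\,dt ,
\ee
with $\Phi$ now evaluated at $g^{(r)}+tv$. By (\ref{moll}), $\Omega_r$ is
uniformly bounded.

It remains to show that the integral in (\ref{limsup}) tends to zero. It equals
$\int\br{(\zeta_r*\Omega_r)\,\Hs g}$, an integral against the measure $\Hs g$.
We use the Federer-Vol'pert theorem
\cite[Lemma 3.76 and Theorem 3.78]{AFP}. At $|\pr^2g|$-almost every $x$, the
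function $\pr g$ has either an approximate limit, or approximate limits on the
two sides of a hyperplane with unit normal $\nu$. On the set of points of the
second kind, $\pr_\mu\pr_\lambda g$ is $\nu_\mu[\pr_\lambda g]$ times surface
measure. There the density of $\Hs g$ contains the factor $\nu_\mu dx^\mu$.

At a point of either kind, $\{g(x+ry)-g(x)\}/r$ converges as $r\to0$ to a linear
function of $y$ plus $(\nu\cdot y)_+\gamma$, with $\gamma$ constant and
$\gamma=0$ for the first kind. The convergence is locally uniform, and the
gradients converge boundedly in $L^1_{loc}$. Mollification preserves linear
functions. So $v(x+ry)/r$ converges in the same sense to $\gamma$ times a
function of $\nu\cdot y$, and the limit of $r\,\Hs g^{(r)}(x+ry)$ is a multiple
of $\nu_\mu\nu_\lambda\,dx^\mu d\tilde x^\lambda\,\gamma$. Thus
$(\zeta_r*\Omega_r)(x)$ tends to zero at points of the first kind, and to a form
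containing the factor $\nu_\mu dx^\mu$ at points of the second. Since
$(\nu_\mu dx^\mu)^2=0$, the integral tends to zero by dominated convergence.

The right-hand side of (\ref{limsup}) therefore vanishes as $r\to0$. So
$\T(g_j;\phi)$ is a Cauchy sequence, with limit $\lim_{r\to0}\T(g^{(r)};\phi)$.
If $g$ is a shell metric, $g^{(r)}$ satisfies (\ref{hyp}) with $\eps=r$ and
$M=1$, and (II) identifies the limit. This proves (III).

For $D\ge6$ the hypothesis $\int|T_j|\le C$ is not sufficient. Take
\be
\eta=2\,dz\,d\lambda+dy^2+\sum_{i=1}^{D-3}dw_i^2,\qquad
u=\eps\,F(z/\eps,y/\eps)\,P,
\ee
where $F$ is given by (\ref{F}) and $P=2\,dw_1^2+2\,dw_2^2-dw_3^2$. Then
(\ref{BV}) holds, and
$(\Hs u)^2=2\eps^{-2}(F_{ZZ}F_{YY}-F_{ZY}^2)\,e_ze_yP^2$ with
$e_y=dy\,d\tilde y$. But
\be
\br{\phi\,\eta^{[D-5]}e_ze_yP^2}
=\phi_{\lambda\lambda}\big\{(P^i_i)^2-P^i_jP^j_i\big\}=0 .
\ee
The stress-energy in the layer is thus only $O(1/\eps)$, and $\int|T|$ is
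bounded. On the other hand
$\br{N_2\,e_ze_yP^3}=-24\,\phi_{\lambda\lambda}$. From (\ref{leading}) and
(\ref{I}),
\be
\T(\eta+u;\phi)-\T(\eta;\phi)\ \longrightarrow\
-\frac{8\alpha I}{\kappa}\int_\Sigma\phi_{\lambda\lambda}\,d^n\xi .
\ee
Reversing $u$ reverses the sign. The limit is a shell of null dust with nonzero
density, although the metric outside the layer is exactly $\eta$.

\section{Metrics of Low Regularity}

The estimate (\ref{master}) also determines how rough a metric may be when it
has no layered structure. Put
\be
s=\frac{2m}{m+1},\qquad p=m+1 .
\ee
A function $g\in L^p$ belongs to the Sobolev space $W^{s,p}$ when
\be
|g|_{s,p}^p\equiv\int\|g(\cdot+y)+g(\cdot-y)-2g\|_p^p\,
\frac{d^Dy}{|y|^{D+sp}}<\infty .
\ee
Let $g$ be a continuous metric, locally of this class. Using a cut-off, we may
take it to be constant outside a compact set.

The kernels $r\,\pr_r\zeta_r$ and $r^2\pr^2\zeta_r$ are even, have zero
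integral, are supported in $|y|\le r$ and are $O(r^{-D})$. Their convolutions
with $g$ are therefore averages of second differences of $g$. Set
\be
a_1(r)=r^{1-s}\|\pr_rg^{(r)}\|_p,\qquad a_2(r)=r^{2-s}\|\pr^2g^{(r)}\|_p .
\ee
Jensen's inequality and an exchange of the integrals over $r$ and $y$ give
\be
\int_0^1(a_1^p+a_2^p)\,\frac{dr}r\le C\,|g|_{s,p}^p .\label{besov}
\ee

Apply (\ref{master}) with $u=\pr_rg^{(r)}$. We use H\"older's inequality, and the
Gagliardo-Nirenberg inequality
$\|\pr f\|_{2p}^2\le C\|f\|_\infty\|\pr^2f\|_p$ \cite{Nir}. Since $(m+1)s=2m$,
\be
\Big|\frac d{dr}\T(g^{(r)};\phi)\Big|
\le C\,\|\pr_rg^{(r)}\|_p\big(1+\|\pr^2g^{(r)}\|_p\big)^m
=\frac Cr\,a_1\,(r^{2-s}+a_2)^m ,
\ee
where $C$ is proportional to $\|\phi\|_{C^2}$. By (\ref{besov}) and H\"older's
inequality this is integrable at $r=0$. So
$\T(g;\phi)\equiv\lim_{r\to0}\T(g^{(r)};\phi)$ defines a distribution, and
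\be
|\T(g;\phi)-\T(g^{(r)};\phi)|\le C\,(1+|g|_{s,p})^m
\Big(\int_0^ra_1^p\,\frac{dr'}{r'}\Big)^{1/p}.\label{tail}
\ee

Suppose $g_j\to g$ uniformly and in $W^{s,p}$. By (\ref{besov}) applied to
$g_j-g$, the functions $a_1$ converge in $L^p(dr/r)$. The right-hand side of
(\ref{tail}) therefore tends to zero with $r$, uniformly in $j$. At fixed $r$ we
have $g_j^{(r)}\to g^{(r)}$ in $C^2$. Hence $\T(g_j;\phi)\to\T(g;\phi)$. Smooth
metrics are dense, so the extension is unique and independent of the chart. The
argument applies equally to the smeared action.

For $m\ge2$ the exponent $s$ cannot be lowered. Given $s'<s$, choose $\sigma$
with $\max(1,s')<\sigma<s$. In (\ref{U}) replace $b$ by $1+\cos Z$, and put
\be
u=\omega^{-\sigma}\chi(x)\,U(\omega z,\omega y_i),\qquad\omega\to\infty,
\ee
with a cut-off $\chi\ge0$. Then $u\to0$ in every H\"older space of order less
than $\sigma$, and so in $W^{s',q}$ for every $q$. The calculation leading to
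(\ref{anomaly}), now averaged over $Z$ as well, gives for (\ref{recip}) a nonzero
multiple of
\be
\omega^{2m-(m+1)\sigma}\Big\{\int\chi^{m+1}
\big(\Pi^{\mu\nu}-\tfrac12\eta^{\mu\nu}\big)\phi_{\mu\nu}+o(1)\Big\}.
\ee
The neglected terms are smaller by $\omega^{\sigma-2}$ (fewer factors $\Hs u$),
$\omega^{-1}$ (derivatives of $\chi$) or $\omega^{-\sigma}$ (replacement of $g_t$
by $\eta$). The result diverges for suitable $\phi$. We have shown:

\medskip\noindent
\textbf{(IV)} \emph{The Lovelock action density and field equations of order $m$
extend uniquely and continuously, as distributions, to metrics in
$C^0\cap W^{2m/(m+1),\,m+1}_{loc}$. For $m\ge2$ the field equations have no
continuous extension to $C^0\cap W^{s',q}_{loc}$ if $s'<2m/(m+1)$, whatever
$q$.}
\medskip

For $m=1$ this is the class of continuous Geroch-Traschen metrics. For $m\ge2$,
metrics of class $C^{1,\beta}$ are admitted when $\beta>(m-1)/(m+1)$, and
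continuity fails below this value. In EGB theory the threshold is $\beta=1/3$.

Extension in an auxiliary variable and oscillating counterexamples were used for
Jacobian and Hessian determinants by Brezis and Nguyen and by Baer and Jerison
\cite{BN}. A Hessian determinant of degree $m$ needs only $2-2/m$ derivatives.
The Lovelock equations need more, because they are not a pure divergence.

A kink $z_+$ lies in $W^{s,p}_{loc}$ only if $s<1+1/p$, that is, only for $m=1$.
Shells thus belong to the class (IV) in general relativity alone, and EGB theory
is the borderline case. This is why Secs.~4 and 5 require information about the
interior of the layer.

\section{Concluding Remarks}

Equations (\ref{Sshell}) and (\ref{junction}) give the dynamics of an arbitrary
Lovelock shell, including the lightlike EGB case left open in \cite{BI}. They
describe a thick layer under the sharp condition (\ref{threshold}). In five
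dimensions the null energy condition can take its place.

These are statements about limits of smooth geometries which obey the stated
bounds in some chart. We have not addressed the existence of thick solutions for
a prescribed matter model. We also do not know whether the null energy condition
suffices for $D\ge6$, where a bound on $\int|T|$ does not.

\appendix
\section{Notations for Double Forms}

Double forms \cite{Kul} are generated by two sets of differentials, $dx^\mu$ and
$d\tilde x^\mu$. Each set anticommutes internally and commutes with the other.
Forms of equal degree in the two sets make up a commutative algebra. A symmetric
tensor is identified with $u=u_{\mu\nu}dx^\mu d\tilde x^\nu$, and
\be
\R=\tfrac12R_{\mu\nu\rho\sigma}\,dx^\mu dx^\nu d\tilde x^\rho d\tilde x^\sigma,
\qquad\Gamma_\lambda=\Gamma_{\lambda,\mu\nu}\,dx^\mu d\tilde x^\nu ,
\ee
where $\Gamma_{\lambda,\mu\nu}$ are the Christoffel symbols of the first kind.
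The bracket $\br{\ }$ is the coefficient of
$dx^0\cdots dx^n\,d\tilde x^0\cdots d\tilde x^n$. The bracket $\br{\ }_\Sigma$ is
its analogue for forms pulled back to $\Sigma$, so that
$\br{e_z\,a}=\br{a}_\Sigma$. Evaluation in a basis which diagonalizes $g$ gives
\be
\br{u_1\cdots u_r\,g^{[D-r]}}=(\det g)\,
\delta^{\mu_1\dots\mu_r}_{\nu_1\dots\nu_r}\,
(u_1)^{\nu_1}_{\mu_1}\cdots(u_r)^{\nu_r}_{\mu_r}.\label{dict}
\ee
By linearity, a factor $\R$ occupies two slots and contributes
$\frac12R_{\mu_1\mu_2}{}^{\nu_1\nu_2}$. Thus (\ref{bulk}) and (\ref{T}) are the
standard expressions \cite{Lov}
\be
L_k=2^{-k}\,\delta^{\mu_1\dots\mu_{2k}}_{\nu_1\dots\nu_{2k}}\,
R_{\mu_1\mu_2}{}^{\nu_1\nu_2}\cdots
R_{\mu_{2k-1}\mu_{2k}}{}^{\nu_{2k-1}\nu_{2k}},
\ee
\be
\kappa\,T^\mu{}_\nu=-\sum_k\frac{c_k}{2^{k+1}}\,
\delta^{\mu\mu_1\dots\mu_{2k}}_{\nu\nu_1\dots\nu_{2k}}\,
R_{\mu_1\mu_2}{}^{\nu_1\nu_2}\cdots
R_{\mu_{2k-1}\mu_{2k}}{}^{\nu_{2k-1}\nu_{2k}} .
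\ee

The co-ordinate operators $d=dx^\mu\pr_\mu$ and $\tilde d=d\tilde x^\mu\pr_\mu$
commute and square to zero. Each obeys the Leibniz rule, graded by its own
degree. With $\Hs=d\tilde d$, the usual formula for $R_{\mu\nu\rho\sigma}$
becomes
\be
\R=-\Hs g-g^{\lambda\rho}\,\Gamma_\lambda\Gamma_\rho .\label{Riem}
\ee
Let $a$, $a'$, $c$ belong to the commutative algebra, with $dc=\tilde dc=0$ (for
example $c=1$, or a product of forms $\Hs f$). Then $\Hs(a'c)=(\Hs a')\,c$, and
two integrations by parts give
\be
\int\br{a\,(\Hs a')\,c}=\int\br{(\Hs a)\,a'\,c},\label{parts}
\ee
whenever compact support or periodicity removes the boundary terms. Finally,
$\tilde d\,(dg\,\tilde dg)=\Hs g\,\tilde dg$, and applying $d$ gives
\be
(\Hs g)^2=\Hs\,(dg\,\tilde dg).\label{veryweak}
\ee

\end{document}
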